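# Dynamic scaling for the Landau–de Gennes flow with large data: sharp diffusive rates and frozen ballistic textures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kirr, Wilkinson and Zarnescu proved that, for generic small data, the correlation function of the Landau–de Gennes flow approaches $e^{-|r|^2/8t}$ at rate $t^{-1/2}$. We remove the smallness assumption and obtain the optimal rate $t^{-1}$. For exponentially localised data we prove diffusive scaling without any genericity assumption. We then prove scaling with length $L(t)=t$ on an open set of large data with no symmetry. In that regime the scaling function records a frozen director texture, and it shows behaviour that spreading scalar solutions cannot.

## 1. Setting and results

Let $S_0$ be the space of symmetric traceless $3\times3$ matrices. We study
$$\partial_tQ=\Delta Q-\nabla f(Q),\qquad f(Q)=\tfrac a2|Q|^2-\tfrac b3\operatorname{tr}Q^3+\tfrac c4|Q|^4, \tag{1}$$
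with $Q_0\in L^2=L^2(\mathbb R^3;S_0)$, $a,b,c>0$ and $b^2>27ac$.

Let $q_-<q_+$ be the roots of $a-bq/\sqrt6+cq^2$, and put $\theta=q_-/q_+\in(0,\frac12)$. After the substitution $Q=q_+\tilde Q(kx,k^2t)$ with $k^2=cq_+^2/2$, we may assume
$$a=2\theta,\qquad b=2\sqrt6(1+\theta),\qquad c=2 .$$
The minimum set of $f$ is then $\mathcal N=\{\sqrt{3/2}\,(n\otimes n-I/3):n\in S^2\}$, and its elements have norm one. Put
$$g(s)=2s(s-\theta)(s-1),\qquad v=1-2\theta\in(0,1),\qquad \phi(z)=(1+e^z)^{-1}.$$
Then $\nabla f(sN)=g(s)N$ for $N\in\mathcal N$, and $\phi''+v\phi'=g(\phi)$.

Let $Q_0$ be distributed according to a Borel probability measure $\mu$ on $L^2$, with expectation $\mathbb E$. The correlation function is
$$c_\mu(r,t)=\frac{\mathbb E\int Q(x+r,t):Q(x,t)\,dx}{\mathbb E\int|Q(x,t)|^2\,dx}.$$

### Previous results

Fix $\kappa>0$, and let $\mathcal A$ be the space with norm $\|(1+|x|)^{8+\kappa}Q_0\|_\infty$. Kirr, Wilkinson and Zarnescu [KWZ] showed that, on a small ball of $\mathcal A$, the limit
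$$A(Q_0)=\lim_{t\to\infty}e^{at}\int Q(x,t)\,dx$$
exists and is nonzero on an open dense subset. Their main theorem states that, for $\mu$ supported in this subset,
$$\sup_r|c_\mu(r,t)-e^{-|r|^2/8t}|=O(t^{-1/2}).$$

They also observed scaling with $L(t)=t$ for a single large ball with constant director, where (1) reduces to a scalar equation. They left three questions open: whether this regime is stable, whether it holds for unions of nematic islands, and whether the tensor system has correlation behaviour different from that of scalar equations.

I know of no later improvement of these results. The decay theory of [D] does not treat $c_\mu$. Expanding fronts of *scalar* bistable equations are described in [Y, R, RR].

### The diffusive regime

Let $\mathcal U=\{Q_0\in L^2:\|Q(t)\|_\infty\to0\}$ be the whole basin of the isotropic state. Call $\mu$ *uniformly extinct* if there are $T\ge0$ and $q<\theta$ such that $\|Q(T)\|_\infty\le q$ almost surely. This holds for every $\mu$ with compact support in $\mathcal U$, and for every measure in the theorem of [KWZ]. Write $\|Q_0\|_{1,s}=\int(1+|x|)^s|Q_0|\,dx$.

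**Theorem 1.** *The limit $A$ exists on $\mathcal U\cap L^1$, and $\{A\ne0\}$ is open and dense in $\mathcal U\cap\mathcal A$ for the norm of $\mathcal A$. Let $\mu$ be uniformly extinct.*

*(a) Suppose $0\le s\le2$, $\mathbb E\|Q_0\|_{1,s}^2<\infty$ and $\mu(A\neq0)>0$. Then $\sup_r|c_\mu(r,t)-e^{-|r|^2/8t}|$ tends to zero and is $O(t^{-s/2})$.*

*(b) If the hypotheses of (a) hold with $s=2$, there is a symmetric matrix $\Sigma$ such that, uniformly in $r$,*
$$c_\mu(r,t)=e^{-|r|^2/8t}\Big(1+\frac{r\cdot\Sigma r}{16t^2}\Big)+o(t^{-1}).$$
*The rate $t^{-1}$ in (a) is optimal, even for arbitrarily small data in $\mathcal A$.*

*(c) Suppose only that $\mu\neq\delta_0$ and $\mathbb E\|e^{\varepsilon|x|}Q_0\|_1^2<\infty$ for some $\varepsilon>0$. Then there is a nonzero homogeneous polynomial $p\ge0$ such that, uniformly in $r$,*
$$c_\mu(r,t)=\frac{\int e^{i\xi\cdot r/\sqrt t}\,p(\xi)e^{-2|\xi|^2}d\xi}{\int p(\xi)e^{-2|\xi|^2}d\xi}+O(t^{-1}).$$
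*The polynomial is constant if and only if $\mu(A\ne0)>0$.*

The measures of [KWZ] satisfy the hypotheses of (b).

### The ballistic regime

Write $\hat x=x/|x|$. Say that $Q_0$ *spreads with texture* $N$, where $N:S^2\to\mathcal N$ is Lipschitz, if
$$\int\big|Q(x,t)-\mathbf 1_{|x|<vt}\,N(\hat x)\big|^2dx=O(t^2\log t). \tag{2}$$
Let $\mathcal V$ be the **interior in $L^2$** of the set of data that spread with some texture. Membership of $\mathcal V$ therefore includes stability under all small perturbations, biaxial ones among them.

**Theorem 2.**

*(a) (Aligned islands.) There is $\varrho_1$ with the following property. If $N_0\in\mathcal N$, and $U_0$ is compactly supported with $\mathbf 1_{|x|<\varrho_1}\le U_0\le1$, then $U_0N_0\in\mathcal V$.*

*(b) (Textured droplets with arbitrary interior.) Let $N_0\in C^\infty(S^2;\mathcal N)$ and $M\ge1$. For all large $\varrho$, the set $\mathcal V$ contains every $Q_0$ with $\|Q_0\|_\infty\le M$ and*
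$$Q_0(x)=\phi(|x|-\varrho)N_0(\hat x)\qquad\text{for }|x|\ge\varrho-\log^3\varrho .$$
*All data in an $L^2$-neighbourhood of $Q_0$ have textures uniformly within $C(N_0,M)\varrho^{-1/2}$ of $N_0$.*

Let $B$ be the unit ball, and define
$$\Gamma_N(y)=\frac1{|B|}\int_{B\cap(B-y)}N(\widehat{x+y}):N(\hat x)\,dx .$$

**Theorem 3.** *If $\mathbb E\|Q_0\|_2^2<\infty$, $\mu(\mathcal U\cup\mathcal V)=1$ and $\mu(\mathcal V)>0$, then*
$$\sup_r\Big|c_\mu(r,t)-\mathbb E\Big[\Gamma_N\Big(\frac r{vt}\Big)\,\Big|\,\mathcal V\Big]\Big|\to0,$$
*where $N$ is the texture of $Q_0$.*

A constant texture gives $\Gamma_*(y)=\frac1{16}(4+|y|)(2-|y|)_+^2$. This is the cubic profile of [KWZ], normalised so that $\Gamma_*(0)=1$.

**Corollary 4.** *The scaling functions $\Gamma_N$ of data in $\mathcal V$ span an infinite-dimensional space. On a nonempty open set of data, $\Gamma_N$ takes negative values. In contrast, every scalar solution $Q=U(x,t)N_0$ with $N_0\in\mathcal N$ and $Q_0\notin\mathcal U$ satisfies $\liminf_{t\to\infty}\inf_r c_{\delta_{Q_0}}(r,t)\ge0$.*

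This answers the first and third questions of [KWZ], and the second for islands with nearly equal directors. I do not treat separate islands with very different directors, and I do not claim that $\mathcal U\cup\mathcal V$ is dense.

## 2. Standard facts

**(P1)** Since $\sqrt6\operatorname{tr}Q^3\le|Q|^3$, Kato's inequality gives $(\partial_t-\Delta)|Q|\le-g(|Q|)$. Comparison with the ODE yields
$$\|Q(t)\|_\infty\le C(1+t^{-1/2}),\qquad \|Q(t)\|_\infty\le\max(1,\|Q_0\|_\infty).$$
If $\|Q(T)\|_\infty\le q<\theta$, then $\|Q(t)\|_\infty\le C(T,q)e^{-at}$ for $t\ge T$.

**(P2)** Since $\nabla^2f\ge-C$, any two solutions satisfy
$$|Q-\tilde Q|(t)\le e^{Ct}e^{t\Delta}|Q_0-\tilde Q_0|.$$
If $\tilde Q$ solves (1) only up to a residual, the corresponding Duhamel term is added.

This estimate extends the flow from bounded data to $L^2$, and makes $Q_0\mapsto Q(t)$ continuous from $L^2$ to $L^2\cap L^\infty$ for $t>0$. In particular, $\mathcal U$ is the increasing union of the open sets $\{\|Q(T)\|_\infty<\theta/2\}$, $T>0$.

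**(P3)** If $|Q|\le K$ during $[t-1,t]$, parabolic regularity gives
$$|\nabla^kQ(x,t)|\le C_{k,K}\sup_{B_1(x)\times[t-1,t]}|Q|.$$

**(P4)** If $Y$ obeys given bounds on its derivatives of all orders on a unit ball, then $\|Y\|_{C^1}\le C_\varepsilon\|Y\|_{L^1}^{1-\varepsilon}$ there, for every $\varepsilon\in(0,1)$. This is the Gagliardo–Nirenberg inequality.

## 3. Proof of Theorem 1

Let $\mu\ne\delta_0$ be uniformly extinct, with $\mathbb E\|Q_0\|_1^2<\infty$. Put
$$W=e^{at}Q,\qquad F=(\partial_t-\Delta)W,\qquad n(t)^2=\mathbb E\|W(t)\|_2^2 .$$
By continuity of solutions in $L^2$, we can fix $t_1>0$ with $n(t_1)>0$. By (P1), (P2) and Kato's inequality, there is a deterministic $C$ such that
$$|F|\le Ce^{-at}|W|,\qquad |W(t)|\le Ce^{t\Delta}|Q_0|\qquad(t\ge t_1). \tag{3}$$
Hence $n$ is bounded on $[t_1,\infty)$. With $\hat W=\int e^{-ix\cdot\xi}W\,dx$, define
$$\Psi(\xi)=\lim_{t\to\infty}e^{t|\xi|^2}\hat W(\xi,t)=e^{t_1|\xi|^2}\hat W(\xi,t_1)+\int_{t_1}^\infty e^{\sigma|\xi|^2}\hat F(\xi,\sigma)\,d\sigma. \tag{4}$$
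By (3), the integral converges for $|\xi|^2<a$. Taking $\mu$ to be a Dirac mass shows that $A=\Psi(0)$ exists on $\mathcal U\cap L^1$.

**Frequency splitting.** Suppose $n(t)=O(e^{-\lambda t})$ with $\lambda\ge0$, and let $D_\lambda=\{|\xi|^2\le\lambda+a/2\}$. Then (4) converges in $L^2(D_\lambda\times\mu)$, and
$$\big\|\hat W(t)-\mathbf 1_{D_\lambda}e^{-t|\xi|^2}\Psi\big\|_{L^2(d\xi\,d\mu)}\le Ce^{-(\lambda+a/2)t}. \tag{5}$$
Indeed, $\hat F(\sigma)$ has norm $O(e^{-(\lambda+a)\sigma})$. On $D_\lambda$ the difference in (5) equals $-\int_t^\infty e^{(\sigma-t)|\xi|^2}\hat F\,d\sigma$. Off $D_\lambda$, use Duhamel's formula from $t_1$ together with $|\xi|^2\ge\lambda+a/2$.

Let $S=\mathbb E|\Psi|^2$. This function is even because $W$ is real, and $S(0)=\mathbb E|A|^2$. By Plancherel's theorem and (5) with $\lambda=0$, uniformly in $r$,
$$(2\pi)^3\,\mathbb E\!\int W(x+r,t):W(x,t)\,dx=\int_{D_0}e^{ir\cdot\xi}e^{-2t|\xi|^2}S(\xi)\,d\xi+O(e^{-at/2}). \tag{6}$$

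**Part (a).** By (3), $\|F(\sigma)\|_{1,s}\le C(1+\sigma)e^{-a\sigma}\|Q_0\|_{1,s}$. So (4) gives $\|\Psi\|_{C^s(D_0)}\le C\|Q_0\|_{1,s}$, where $C^s$ is a Hölder space if $s$ is not an integer. By dominated convergence, $S\in C^s(D_0)$.

Since $S$ is even, $S(\xi)-S(0)$ is $O(|\xi|^s)$, and it tends to zero with $\xi$. Also $S(0)>0$. Insert this in (6), use
$$\int e^{ir\cdot\xi-2t|\xi|^2}d\xi=(\pi/2t)^{3/2}e^{-|r|^2/8t},$$
and divide by the value at $r=0$.

**Part (b).** Write $S(\xi)=S(0)(1-\xi\cdot\Sigma\xi)+o(|\xi|^2)$. Then (6) equals
$$S(0)\Big(\frac\pi{2t}\Big)^{3/2}\Big[e^{-|r|^2/8t}\Big(1+\frac{r\cdot\Sigma r}{16t^2}-\frac{\operatorname{tr}\Sigma}{4t}\Big)+o(t^{-1})\Big].$$
Division by the value at $r=0$ gives the expansion. If $\Sigma\ne0$, the error in (a) therefore has exact order $t^{-1}$.

Replacing $Q_0$ by $Q(1)$ multiplies $\Psi$ by $e^{-a-|\xi|^2}$, so it replaces $\Sigma$ by $\Sigma+2I$. By (P2), $\|Q(1)\|_{\mathcal A}\le C\|Q_0\|_{\mathcal A}$. Thus, for any small $Q_0$ with $A\neq0$, at least one of the small data $Q_0$ and $Q(1)$ has $\Sigma\neq0$.

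**Part (c).** Let $\lambda_*=\sup\{\lambda:n(t)=O(e^{-\lambda t})\}\ge0$. We first show that $\lambda_*<\infty$, by the Dirichlet quotient method of [BT]. Take norms in $L^2(dx\,d\mu)$ and put $\Lambda=\|\nabla W\|^2/n^2$. For $t>t_1$, as long as $n>0$,
$$\tfrac12n^2\Lambda'=-\|\Delta W+\Lambda W\|^2-\langle F,\Delta W+\Lambda W\rangle\le\tfrac14\|F\|^2\le Ce^{-2at}n^2 .$$
So $\Lambda$ stays bounded. Since $n'\ge-(\Lambda+C)n$, the function $n$ stays positive and decays at most exponentially.

Next, (3) gives $\|e^{\varepsilon|x|}W(t)\|\le Ce^{Ct}$. By Hölder's inequality, for every real $\lambda<\lambda_*$ there is $\varepsilon'>0$ with $\|e^{\varepsilon'|x|}W(t)\|\le Ce^{-\lambda t}$. Hence $\hat F(\cdot,\sigma)$ is an $L^2(\mu)$-valued holomorphic function on $|\operatorname{Im}\xi|<\varepsilon'/2$, bounded there by $Ce^{-(a+\lambda)\sigma}$. Since $\operatorname{Re}(\xi\cdot\xi)\le|\operatorname{Re}\xi|^2$, formula (4) shows that $\Psi$ is real analytic on the ball $|\xi|^2<a+\lambda_*$.

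If $\Psi$ vanished near $0$, it would vanish on this whole ball. Then (5) with $\lambda=\max(0,\lambda_*-a/4)$ would give $n(t)=O(e^{-(\lambda_*+a/4)t})$, contrary to the definition of $\lambda_*$.

So $S$ is analytic, even, nonnegative and not identically zero near $0$. Therefore $S=p+O(|\xi|^{\deg p+2})$ for a nonzero homogeneous polynomial $p\ge0$, which is constant exactly when $S(0)>0$. Insert this in (6) and rescale $\xi$ by $\sqrt t$.

**Genericity.** Fix $Q_0\in\mathcal U\cap\mathcal A$. On a small $\mathcal A$-neighbourhood of $Q_0$, the data are uniformly bounded and (3) holds uniformly for all $t\ge0$. For $\tilde Q_0=Q_0+Z_0$ in this neighbourhood, $Z=\tilde W-W$ satisfies
$$|(\partial_t-\Delta)Z|\le Ce^{-at}(|W|+|\tilde W|)|Z|.$$
Hence $|Z|\le Ce^{t\Delta}|Z_0|$, and
$$\Big|A(\tilde Q_0)-A(Q_0)-\int Z_0\Big|\le C\int_0^\infty\! e^{-at}\!\int e^{t\Delta}(|Q_0|+|Z_0|)\;e^{t\Delta}|Z_0|\,dx\,dt.$$
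In particular $A$ is continuous, so $\{A\neq0\}$ is open.

Suppose $A(Q_0)=0$. Take $Z_0=\varepsilon\psi(\cdot-y)$, where $\psi\in C_c^\infty$ and $|\int\psi|=1$. By dominated convergence, the right side is at most $C\varepsilon(o(1)+\varepsilon)$ as $|y|\to\infty$. Fix $y$ large. Then $A(\tilde Q_0)\ne0$ for all small $\varepsilon>0$, which proves density. ∎

## 4. Stability of expanding textured fronts

The system has no comparison principle, and rotation invariance leaves the nematic phase without a spectral gap. An exponential weight restores a gap, as in [S, FM], but gives no control far behind the front. We obtain that control from a local energy inequality. The logarithmically delayed frame comes from the scalar theory [Y, R, RR].

### The manifold of planar fronts

Let $\mathcal H=L^2(\mathbb R,e^{vz}dz;S_0)$, with norm $\|\cdot\|$. The set
$$\mathcal M=\{\phi(\cdot-h)N:\ h\in\mathbb R,\ N\in\mathcal N\}$$
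is a smooth three-dimensional submanifold of $\mathcal H$. Let $\mathcal M_K$ be its compact part $|h|\le K$. The operator $\mathcal F(u)=-u''-vu'+\nabla f(u)$ vanishes on $\mathcal M$.

**Lemma 5.** *There is $\gamma>0$ such that, for all $p\in\mathcal M$, the self-adjoint operator $L_p=-\partial_z^2-v\partial_z+\nabla^2f(p)$ on $\mathcal H$ has kernel $T_p\mathcal M$ and is at least $4\gamma$ on $(T_p\mathcal M)^\perp$.*

*Proof.* By translation and rotation, take $p=\phi N$ with director $e_1$. Split $S_0$ into $\mathbb RN$, $T_N\mathcal N$, and the traceless matrices supported in the lower $2\times2$ block. On these three spaces $\nabla^2f(\phi N)$ acts as multiplication by
$$g'(\phi),\qquad g(\phi)/\phi,\qquad 2\theta+4(1+\theta)\phi+2\phi^2 .$$
Conjugation by $e^{vz/2}$ turns each scalar operator into $-\partial_z^2+v^2/4+V$, where $V$ has nonnegative limits at $\pm\infty$. The essential spectrum therefore lies in $[v^2/4,\infty)$.

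The first two operators have the positive zero modes $-\phi'$ and $\phi$, both in $L^2(e^{vz}dz)$. So $0$ is the simple, isolated, lowest eigenvalue of each. The third operator is at least $2\theta$. ∎

Near $\mathcal M_K$, the nearest-point projection $P$ onto $\mathcal M$ is smooth, has bounded derivatives, and takes values in $\mathcal M_{K+1}$. If $p=P(u)$, then $u-p\perp T_p\mathcal M$. The derivative $dP(u)$ maps into $T_p\mathcal M$ and vanishes on $(T_p\mathcal M)^\perp$.

Write $[Y]_k$ for the norm of $C^k(S^2;\mathcal H)$. The interpolation inequality $[Y]_{j+1}\le C[Y]_j^{1-1/k}[Y]_{j+k}^{1/k}$ gives, for $R\ge1$ and every $\varepsilon>0$,
$$[Y]_k\le C_kR^k\ \text{for all }k,\quad [Y]_j\le CR^s\quad\Longrightarrow\quad[Y]_{j+1}\le C_\varepsilon R^{s+1+\varepsilon}. \tag{7}$$

### The stability statement

Let $R(t)$ solve $\dot R=v-2/R$, with $R(0)=R_0$ large. Then $v/2\le\dot R\le v$, and $R=vt-\frac2v\log t+\text{const}+o(1)$. Set
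$$z=|x|-R(t),\qquad\omega=\hat x,\qquad \ell=\log^2R,\qquad m=\min(1,e^{-z/2}),\qquad w=e^{-z/2}+e^{-\theta R}.$$
Fix a smooth $\zeta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Define the ray profile $u(\omega,t)\in\mathcal H$ and the energy density $E\geq0$ by
$$u(\omega,t)(z)=\zeta(|z|/\ell)\,Q((R+z)\omega,t),\qquad E=\tfrac12|\nabla Q|^2+f(Q)-\min f .$$
When $u$ is near $\mathcal M_K$, write
$$p=P(u)=\phi(\cdot-h(\omega,t))\,N(\omega,t),\qquad X=u-p .$$

**Proposition 6.** *Let $K\ge1$, and let $R_0$ be large enough in terms of $K$. Suppose that an $L^2$ solution, defined for $t\ge-1$, satisfies:*

- **(H1)** $|Q|\le K\min(1,w)$ for $-1\le t\le0$;
- **(H2)** $[u(0)]_1\le K$, and $\operatorname{dist}(u(\omega,0),\mathcal M_K)\le R_0^{-3/2}$ for all $\omega$;
- **(H3)** $E(x,0)\le R_0^{-1/4}$ for $-2\ell\le z\le-\log R_0$.

*Then it spreads with a texture $N_\infty$, and $|N_\infty-N(\cdot,0)|\le CR_0^{-1/2}$.*

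*Proof.* Constants $C$ depend only on $K$ and $\theta$. We first choose $\delta$ small and then $R_0$ large. Assume that, on $[0,T]$,
$$\operatorname{dist}(u,\mathcal M_K)\le\delta,\qquad |X|\le\delta\ \text{ for }z\ge-\ell,\qquad[u]_1\le R^{1/5}. \tag{B}$$
We will improve all three bounds.

**Step 1: ahead of the front.** Choose $\delta_1>0$ with $g(s)\ge\theta s$ on $[0,\delta_1]$. Choose $z_0\ge0$ such that
$$K':=\tfrac12\delta_1e^{z_0/2}\ge K,\qquad \phi(z_0-K-1)\le\delta_1/4,$$
and require $\delta\le\delta_1/4$. By (B), $|Q|\le\delta_1/2$ on $z=z_0$. We compute
$$(\partial_t-\Delta+\theta)e^{-z/2}=\Big(\frac14-\frac1R+\frac1{|x|}\Big)e^{-z/2}\ge0,\qquad(\partial_t+\theta)e^{-\theta R}\ge0.$$
On $z\ge z_0$ we have $K'w\le\delta_1$, so $K'w$ is a supersolution of $\partial_tU=\Delta U-g(U)$ there. By (P1) and (H1), $|Q|\le K'w\le\delta_1$ in this region. A second, linear comparison then gives
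$$|Q|\le K'e^{-z/2}+e^{-\theta t}e^{t\Delta}|Q(0)|\qquad(z\ge z_0). \tag{8}$$
Also $|Q|\le K$ everywhere, so $|Q|\le C\min(1,w)$. By (P3), and because $m\in L^2(e^{vz}dz)$,
$$|\nabla^kQ|\le C_km\quad(z\le2\ell),\qquad[u]_k+[p]_k+[X]_k\le C_kR^k. \tag{9}$$

**Step 2: the equation on the sphere.** Let $\mathcal D=\partial_t-R^{-2}\Delta_\omega$. In polar coordinates, (1) becomes $\mathcal Du=-\mathcal F(u)+G$, where
$$G=\zeta(|z|/\ell)\Big(\frac2{R+z}-\frac2R\Big)\partial_{|x|}Q+\Big(\frac1{(R+z)^2}-\frac1{R^2}\Big)\Delta_\omega u+G_{\rm cut}.$$
The cutoff error $G_{\rm cut}$ is bounded by $Cm$ and supported in $\ell\le|z|\le2\ell$. Its norm is at most $C(e^{-v\ell/2}+e^{-(1-v)\ell/2})\le CR^{-2}$.

By (B), (7) and (9), $[u]_2\le CR^{13/10}$. Hence
$$[G]_0\le C\ell R^{-2}+C\ell R^{-17/10}\le CR^{-8/5}.$$
The chain rule gives
$$\mathcal Dp=dP(u)\,\mathcal Du-R^{-2}d^2P(u)(\nabla_\omega u,\nabla_\omega u). \tag{10}$$
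By (B), the last term also has norm at most $CR^{-8/5}$.

**Step 3: the normal component.** Pointwise in $z$, $\mathcal F(u)=L_pX+O(|X|^2)$. By (B) and the boundedness of $X$,
$$\int|X|^3e^{vz}dz\le\delta\|X\|^2+Ce^{-v\ell/2}\|X\|.$$
Now $X$ is orthogonal to the range of $dP(u)$. For small $\delta$, Lemma 5 and (10) therefore give
$$\tfrac12\mathcal D\|X\|^2\le\langle X,\mathcal DX\rangle\le-2\gamma\|X\|^2+CR^{-8/5}\|X\|.$$
By Young's inequality and the scalar maximum principle on $S^2$,
$$[X(t)]_0\le e^{-\gamma t}[X(0)]_0+CR^{-8/5}. \tag{11}$$
So far we have used only (H1) and (B).

**Step 4: the tangential component.** By (H2), (11) and (7),
$$[X]_0\le CR^{-3/2},\qquad[X]_1\le CR^{-1/4}. \tag{12}$$
We have $dP(u)L_pX=0$, because $L_pX\perp T_p\mathcal M$. Unit vectors of $T_p\mathcal M$ are uniformly bounded functions of $z$, so $\|dP(u)\mathcal F(u)\|\le C\|X\|^2$. Thus (10) gives $[\mathcal Dp]_0\le CR^{-8/5}$.

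The propagator of $\mathcal D$ from time $s$ to time $t$ is $e^{\tau\Delta_\omega}$, where
$$\tau=\int_s^tR^{-2}\asymp\frac1{R(s)}-\frac1{R(t)} .$$
For $\tau\le1$, the heat semigroup on $S^2$ satisfies
$$[e^{\tau\Delta_\omega}Y]_1\le C\min\big([Y]_1,\ \tau^{-1/2}[Y]_0\big),\qquad[e^{\tau\Delta_\omega}Y-Y]_0\le C\tau^{1/2}[Y]_1 .$$
Duhamel's formula yields
$$[p(t)]_1\le C+C\int_0^tR(s)^{-8/5}\Big(\frac1{R(s)}-\frac1{R(t)}\Big)^{-1/2}ds .$$
Where $R(s)\le R(t)/2$, the integrand is at most $CR(s)^{-11/10}$. Elsewhere it is at most $CR(t)^{-3/5}(R(t)-R(s))^{-1/2}$. So the integral is at most $CR_0^{-1/10}$. Using (12), and then Duhamel's formula from time $s$, we obtain
$$[p]_1+[u]_1\le C,\qquad[p(t)-p(s)]_0\le CR(s)^{-1/2}\quad(s\le t). \tag{13}$$

**Step 5: pointwise control near the front.** By (9), the function $Y(x)=Q(x,t)-\phi(z-h)N$ has bounded $x$-derivatives of all orders for $|z|\le\ell$, and it equals $X$ there.

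Consider a unit ball whose centre satisfies $-\log R-1\le z\le\ell-1$. By (12), the $L^2$ norm of $Y$ on this ball is at most $CR^{v/2}R^{-3/2}$. Since $v<1$, (P4) gives $|Y|+|\nabla Y|\le C/R$ there. For $z\ge\ell-1$ we have $|X|\le Ce^{-\ell/2}$. Hence $|X|\le C/R$ for all $z\ge-\log R-1$.

On the layer $\mathcal L_t=\{-\log R-1\le z\le-\log R\}$ we also have $1-\phi(z-h)+|\phi'(z-h)|\le C/R$. Together with (13), this gives
$$|Q-N(\omega,t)|+|\nabla Q|\le C/R,\qquad E\le CR^{-2}\qquad\text{on }\mathcal L_t. \tag{14}$$

**Step 6: the interior cannot catch up with the front.** For a compactly supported Lipschitz function $\eta(x,t)$, integration by parts and Young's inequality give
$$\frac d{dt}\int\eta^2E+\frac12\int\eta^2|\partial_tQ|^2\le\int\big(2\eta\,\partial_t\eta+4|\nabla\eta|^2\big)E. \tag{15}$$
Let $\chi=\zeta(z+\log R+2)$. Its first derivatives are bounded and supported in $\mathcal L_t$.

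Fix a time $t$ and a point $x_0$ with $-2\ell\le z\le-\log R-1$. In this step $R$, $\ell$ and $\lambda:=\log R$ denote values at time $t$. Put
$$s_0=\max(0,\ t-8\ell/v),\qquad J(s)=\int\chi(x,s)^2e^{-|x-x_0|/\lambda}E(x,s)\,dx .$$
On $[s_0,t]$ we have $R(s)\ge R/2$. By (14) and (15), $J'\le C\lambda^{-2}J+C\lambda^3R^{-2}$. Since $t-s_0\le C\lambda^2$,
$$J(t)\le CJ(s_0)+C\lambda^5R^{-2}.$$
We bound $J(s_0)$ in two cases, using that $E\le C$ everywhere.

- *Case 1: $t\ge8\ell/v$.* Then $R(s_0)\le R-4\ell$, so the support of $\chi(\cdot,s_0)$ is at distance at least $2\ell$ from $x_0$. Hence $J(s_0)\le C\lambda^3R^{-1}$.
- *Case 2: $t<8\ell/v$, and $z\ge-\ell$ at $x_0$.* Then $|x_0|\ge R_0-\ell(0)$. So (H3) applies to the part of the support of $\chi(\cdot,0)$ within distance $\ell(0)$ of $x_0$. The rest contributes at most $C\lambda^3e^{-\ell(0)/(2\lambda)}$. Since $\ell(0)\ge\lambda^2/2$, we get $J(0)\le C\lambda^3R^{-1/4}$.

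By (14), $\int_{B_1(x_0)}E\le C(J(t)+R^{-2})$. Applying (P4) to $E$, we conclude that
$$E\le CR^{-1/5}\qquad\text{for }-\ell\le z\le-\log R. \tag{16}$$
Case 1, which does not use (H3), gives
$$E\le CR^{-1/2}\qquad\text{for }-2\ell\le z\le-\log R,\quad t\ge8\ell/v. \tag{17}$$

**Step 7: closing the bootstrap.** By (16), $|\nabla Q|\le CR^{-1/10}$ for $-\ell\le z\le-\log R$. Integrating inward from $\mathcal L_t$ and using Step 5, we get $|X|\le C\ell R^{-1/10}$ for all $z\ge-\ell$. By (H2), (12) and (13), $\operatorname{dist}(u,\mathcal M_K)\le CR_0^{-1/2}$ and $[u]_1\le C$. For large $R_0$, these bounds improve (B) strictly.

At $t=0$, the bounds (9), (12) and (13) follow directly from (H1) and (H2). So Steps 5 and 6 show that (B) holds strictly at $t=0$. By continuity, (B) holds for all $t\ge0$.

**Step 8: freezing of the texture.** By (13), $N(\cdot,t)$ converges to a Lipschitz map $N_\infty$, and $|N(\cdot,t)-N_\infty|\le CR^{-1/2}$.

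Apply (15) with $\eta=\chi$. The layer has volume at most $CR^2$, so (14) gives
$$\int_0^t\!\!\int\chi^2|\partial_tQ|^2\le C(R_0^3+t).$$
Let $\Omega_t=\{R_0\le|x|\le R(t)-\log R(t)-1\}$. For $x\in\Omega_t$, let $s(x)\in[0,t]$ be the time at which $x$ lies on the inner boundary of the layer. Then $\chi(x,\cdot)=1$ on $[s(x),t]$, and (14) gives $|Q(x,s(x))-N_\infty(\hat x)|\le C|x|^{-1/2}$. By the Cauchy–Schwarz inequality in time,
$$\int_{\Omega_t}|Q(x,t)-N_\infty(\hat x)|^2dx\le Ct(R_0^3+t)+C\int_{\Omega_t}\frac{dx}{|x|}=O(t^2).$$
By (8), $\int_{z\ge z_0}|Q|^2=O(t^2)$. What remains is a fixed ball and a shell of thickness $O(\log t)$ around $|x|=vt$, where the integrand of (2) is bounded. This proves (2). ∎

## 5. Proof of Theorem 2

Say that (H1)–(H3) hold *with room* if they hold with their right sides halved. Suppose this is so for a solution whose datum is taken at a time at most $-2$. By (P1)–(P4), $L^2$-close data have solutions that are uniformly $C^1$-close during $[-1,0]$. Since $w\ge e^{-\theta R_0}$ there, (H1)–(H3) hold on an $L^2$-neighbourhood of the datum. Property (2) is unaffected by a time shift. It therefore suffices to verify (H1)–(H3) with room after a time shift.

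**Part (b).** Take the datum at time $-2$, with $R(-2)=\varrho$. Put
$$Q^{\rm app}=\big(1-\zeta(4|x|/\varrho)\big)\phi(z)N_0(\omega).$$
For $|x|\ge\varrho/2$ and $-2\le t\le0$, its residual in (1) is
$$\Big(\frac2R-\frac2{|x|}\Big)\phi'N_0-\frac{\phi\,\Delta_\omega N_0}{|x|^2}=O(\varrho^{-2}m).$$
The rest of the residual, and the initial difference $Q_0-Q^{\rm app}(-2)$, are bounded and supported in $|x|\le\varrho-\log^3\varrho$. Heat flow for time at most $2$ increases $m$ by at most a constant factor. So (P2) and the Gaussian decay of the heat kernel give
$$|Q-Q^{\rm app}|\le C\varrho^{-2}m\qquad(z\ge-3\ell,\ \ -2\le t\le0).$$

Together with $|Q|\le M$, this gives (H1), and hence $[u(0)]_k\le C_k\varrho^k$. It also gives $[u(0)-\phi N_0]_0\le C\varrho^{-2}$, so that $[u(0)]_1\le C$ by (7). Finally, (P4) gives $E(\cdot,0)\le C\varrho^{-2}$ on the shell in (H3).

Thus (H1)–(H3) hold with room, for some $K=K(N_0,M)$ and all large $\varrho$. For sufficiently close data, $|N(\cdot,0)-N_0|\le C\varrho^{-2}$. The bound on the texture follows from Proposition 6.

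**Part (a).** Here $Q=UN_0$, where $\partial_tU=\Delta U-g(U)$. We use the following case of [RR, Theorem 1.1].

> If $\mathbf 1_{|x|<\varrho_1}\le U_0\le\mathbf 1_{|x|<\varrho'}$ with $\varrho_1$ large enough, there is a Lipschitz function $s^\infty$ on $S^2$ such that
> $$\sup_x\Big|U(x,t)-\phi\big(|x|-vt+\tfrac2v\log t+s^\infty(\hat x)\big)\Big|\to0 .$$

Fix a frame $R(t)$ as in Section 4. Then $U-\phi(z-h_\infty(\omega))\to0$ uniformly, for a bounded function $h_\infty$. In particular, $U\le\delta_1$ when $z$ and $t$ are large. At each fixed time $U$ has Gaussian decay. Comparison with a multiple of $e^{-z/2}$, as in Step 1, therefore gives $U\le Cm$ for all large $t$.

Next we use the reflection argument associated with [J]. If $\nu$ is a unit vector with $x\cdot\nu\ge\varrho'$, comparison of $U$ with its reflection in the plane through $x$ normal to $\nu$ gives $\nu\cdot\nabla U(x,t)\le0$. Take $x\cdot\nu=\varrho'$, with the tangential part of $\nu$ pointing along $\nabla_\omega U$. This yields
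$$|\nabla_\omega U|\le2\varrho'\,|\partial_{|x|}U|\qquad(|x|\ge2\varrho').$$
By (P3), $[u]_1\le C$ for all large $t$.

Fix $K\ge\|h_\infty\|_\infty+1$ so that (H1) and $[u]_1\le K$ hold with room at every large time origin. By dominated convergence, $u\to\phi(\cdot-h_\infty)N_0$ in $C(S^2;\mathcal H)$. Together with the uniform convergence of $U$, this shows that (B) holds at all large times.

Steps 1–3 now apply, and (11) gives $[X]_0\le CR^{-8/5}$ eventually. So (H2) holds with room at every large time origin. Restart from such an origin. Steps 4–5 and (17), which do not use (H3), then show that (H3) also holds with room at every sufficiently late time origin. ∎

## 6. Proofs of Theorem 3 and Corollary 4

**Lemma 7.** *For all $Q_0\in L^2$ and $t\ge1$, we have $\|Q(t)\|_2^2\le Ct^3\|Q_0\|_2^2$, with $C$ depending only on $\theta$.*

*Proof.* Take $\delta_1$ from Step 1 and put $y=(|Q|-\delta_1)_+$. By (P1), $y\le C$ and $(\partial_t-\Delta)y\le Cy$ for $t\ge1$.

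By (P1) and (P3), $Q(1)$ has a universal Lipschitz bound. So the number of unit lattice cubes $I$ that meet $\{y(1)>0\}$ is at most $C\|Q(1)\|_2^2\le C\|Q_0\|_2^2$. Summing over these cubes,
$$\int y(t)\le C\sum_I\int\min\big(1,\ e^{Ct}e^{(t-1)\Delta}\mathbf 1_I\big)\le Ct^3\|Q_0\|_2^2 .$$
The last step holds because the Gaussian decay dominates $e^{Ct}$ outside a ball of radius $C't$ around $I$. Finally,
$$\frac d{dt}\|Q\|_2^2\le-2\int|Q|\,g(|Q|)\le-2\theta\|Q\|_2^2+C\int y,$$
and Gronwall's inequality concludes the proof. ∎

**Proof of Theorem 3.** Put $V_t(x)=Q(vtx,t)$. By (2), $V_t\to\mathbf 1_BN(\hat x)$ in $L^2$ if $Q_0\in\mathcal V$. If $Q_0\in\mathcal U$, then (P1) gives $V_t\to0$ in $L^2$. The limit is a measurable function of $Q_0$, being a pointwise limit of continuous maps.

By Lemma 7, $\|V_t\|_2^2\le C\|Q_0\|_2^2$. So the convergence holds in $L^2(dx\,d\mu)$. By the Cauchy–Schwarz inequality, uniformly in $y$,
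$$\mathbb E\int V_t(x+y):V_t(x)\,dx\to|B|\;\mathbb E[\mathbf 1_{\mathcal V}\,\Gamma_N(y)].$$
At $y=0$ the limit is $|B|\mu(\mathcal V)>0$. Divide, and put $y=r/(vt)$. ∎

**Proof of Corollary 4.** Let $y\to2\omega$ with $\omega\in S^2$ and $|y|<2$. The lens $B\cap(B-y)$ shrinks to the point $-\omega$, so
$$\Gamma_N(y)/\Gamma_*(y)\to N(\omega):N(-\omega).$$
For the texture $N_k$ with director $(\cos k\omega_1,\sin k\omega_1,0)$, this limit is $\frac14+\frac34\cos4k\omega_1$. Hence the functions $\Gamma_{N_k}$, $k=1,2,\dots$, are linearly independent, and each takes negative values.

We have $\|\Gamma_N-\Gamma_{N'}\|_\infty\le2\|N-N'\|_\infty$. By Theorem 2(b), each $N_k$ is approximated arbitrarily well by the textures of an open set of data. Negativity at a point, and linear independence of finitely many functions, persist under small uniform perturbations. This proves the first two claims.

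For a scalar solution, $g(s)/s\ge a$ when $s<0$, so the negative part satisfies $\|U_-(t)\|_2\le e^{-at}\|U(0)\|_2$. If $Q_0\notin\mathcal U$, then $\|U(t)\|_2$ is bounded below, because $\mathcal U$ is an $L^2$-neighbourhood of $0$. Therefore
$$c_{\delta_{Q_0}}(r,t)\ge-2\|U_-(t)\|_2/\|U(t)\|_2\to0 .\qquad∎$$
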